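\documentclass[reqno,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathsf{E}}
\newcommand{\uout}{u_{\mathrm{out}}}
\newcommand{\uin}{u_{\mathrm{in}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hadamard's formula and SLE/GFF couplings\\ from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Izyurov and Kyt\"ol\"a based their couplings of SLEs with Gaussian free fields on a Hadamard formula: along a Loewner chain, the Green's function decreases at a rate given by a product of two Poisson kernels. We give a short proof of this theorem, in any finitely connected domain and for any combination of Dirichlet and Neumann boundary conditions. It consists of a first order Taylor expansion on two fixed semicircles and the maximum principle. It uses no capacity, no continuity of kernels with respect to the domain, and no derivatives in the moduli.

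The same comparison gives the martingale property of the mean of the field. The couplings with Dirichlet and Neumann conditions, in simply and doubly connected domains, then follow from a single formula for the drift.
\end{abstract}

\section{Introduction}

Schramm--Loewner evolutions (SLE) appear as level lines and flow lines of the Gaussian free field (GFF). In its weak form, this relation is a statement about two functions. A free field in a planar domain $\Omega$ is specified by
\begin{itemize}
\item its mean $M(z)$, which is harmonic;
\item its covariance $C(z,w)$, which is a Green's function.
\end{itemize}
Suppose that random hulls $K_t$ grow from a boundary point, and that each domain $\Omega_t=\Omega\setminus K_t$ comes with such a pair $(M_t,C_t)$. A coupling is a joint law of the hulls and a field with the following property:
\begin{quotation}
\noindent Given the growth up to a stopping time $t$, the field is Gaussian with mean $M_t$ and covariance $C_t$.
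\end{quotation}
In the first example, due to Schramm and Sheffield \cite{SS09,SS13}, the hulls are those of chordal SLE${}_4$, the covariance is the Dirichlet Green's function, and the mean equals $\pm\sqrt{\pi/8}$ on the two sides of the tip.

Izyurov and Kyt\"ol\"a \cite{IK} extended the construction to other boundary conditions and to annuli. The theorem on which their examples rest is Hadamard's formula for Loewner chains,
\begin{equation}\label{eq:intro}
\frac{\ud}{\ud t}\,G_{\Omega_t}(z,w)\Big|_{t=0}=-2\pi\,P(z)\,P(w),
\end{equation}
where $P$ is the Poisson kernel at the point of growth \cite[Theorem 3 and Proposition 4]{IK}. The purpose of this article is to simplify its proof. We write down two approximations of $G_{\Omega_t}(\cdot,w)$. One satisfies the boundary conditions exactly away from the hull. The other is a function of the Loewner map and vanishes exactly on the hull. They agree up to $o(t)$ on two semicircles, and the maximum principle then forces both to be correct up to $o(t)$.

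\bigskip

Sections \ref{sec:chains} and \ref{sec:kernels} fix the setting. Section \ref{sec:criterion} recalls the other theorem of \cite{IK}, by which two martingale conditions imply a coupling. Its proof is the usual exponential martingale argument, which we include for completeness and do not claim to improve. The new proof of \eqref{eq:intro} is in Section \ref{sec:hadamard}, and depends only on Sections \ref{sec:chains} and \ref{sec:kernels}. In Section \ref{sec:drift} we apply the same argument to the mean and find the drift. Sections \ref{sec:simply} and \ref{sec:doubly} read off the couplings of \cite{IK}, except for the oblique boundary conditions discussed in Remark \ref{rem:oblique}. Appendix \ref{sec:smooth} checks the smoothness needed for It\^o's formula in Section \ref{sec:drift}.

\subsubsection*{Relation to other work}

When the Green's function is elementary, \eqref{eq:intro} follows by differentiating it, and we offer nothing shorter. This is the case for Dirichlet conditions in a simply connected domain \cite{SS13,KM}.

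The general proof in \cite{IK} represents $G_{\Omega}-G_{\Omega_t}$ by harmonic measure, expands the integrand on the hull, and removes a shrinking half-disc by a conformal map. It needs the continuity of the Poisson kernel under this change of domain. It also needs a local half-plane capacity, whose stability and growth rate are treated in an appendix. Both points have to be revisited for mixed boundary conditions. None of these steps occurs below.

Another approach is to uniformize $\Omega_t$ and differentiate in the moduli. This leads to the Ward identities of Byun, Kang and Tak in the annulus \cite{BKT}, and of Alberts, Byun and Kang for Dirichlet conditions in multiply connected domains \cite{ABK}. Huang, Liu and Wu \cite{HLW} treat level lines in the annulus using theta functions and a boundary value argument. These methods follow the motion of every boundary component, whereas our proof looks at the Loewner flow only near the point of growth. For partition functions and for stronger forms of the coupling, which we do not address, see Dub\'edat \cite{Dub}.

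Our tools are classical. Lemma \ref{lem:arcs} is the contraction estimate behind Schwarz's alternating method and Sario's construction of harmonic functions with given singularities \cite{Sar,RS}. Inner and outer approximations come from the method of matched asymptotic expansions \cite{Il}, and observing a deformation on a fixed interior curve is in the spirit of Schiffer's variation \cite{Sch}. Finding the drift by cancelling poles is taken from \cite{IK}, where a similar technique is credited to Zhan \cite{Zh1}. Our contribution is the use of the contraction estimate for Loewner chains, which we have not seen elsewhere.

\subsection{Loewner chains near the point of growth}\label{sec:chains}

Let $\Omega$ be a finitely connected domain whose boundary on the Riemann sphere is piecewise smooth, and analytic near a point $X_0$. As in \cite{IK}, a Loewner chain solves
\begin{equation}\label{eq:loe}
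\partial_t g_t(z)=V_t(g_t(z)),\qquad g_0(z)=z. \tag{Loe}
\end{equation}
The holomorphic vector field $V_t$ depends continuously on $t$. It has a simple pole at a continuously moving boundary point $X_t$, with residue twice the square of the unit tangent, and it is bounded away from the pole. It is tangent to the boundary component containing $X_t$, while the other components may move with the flow. A trajectory can therefore end only by running into the pole. The hull $K_t$ consists of the points whose trajectory has ended by time $t$, and $\Omega_t=\Omega\setminus K_t$. This includes the chordal, radial, dipolar and annulus chains.

Near $X_0$ we use the analytic continuation of arc length as a coordinate. In it $X_0=0$, the domain is locally the upper half-plane, and the residue is $2$. Green's functions and Poisson kernels are unaffected, because boundary length is preserved. Write
\[
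U_\rho=\{|z|<\rho,\ \im z>0\},\qquad T_\rho=\{|z|=\rho,\ \im z>0\},
\]
and fix a small $r>0$. It will not be sent to zero. For small $t$ we have
\begin{equation}\label{eq:local}
V_t(z)=\frac{2}{z-X_t}+b_t(z),\qquad |z|<5r,
\end{equation}
where $b_t(z)$ is jointly continuous, holomorphic in $z$, and real for real $z$.

Call a function \emph{regular} if it is the imaginary part of a function that is holomorphic in $\{|z|<5r\}$ and real on the real axis. By Schwarz reflection, a bounded harmonic function in $U_{5r}$ that vanishes on the diameter, except possibly at finitely many points, is regular. Call a function \emph{inner} (at time $t$) if it is bounded and harmonic in $\Omega_t\cap U_{3r}$ and tends to zero at every $z_0\in\partial\Omega_t$ with $|z_0|<3r$.

\begin{lemma}\label{lem:flow}
For small $t$, we have $K_t\subset U_{r/2}$, and $e\circ g_t$ is inner for every regular $e$. Moreover,
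\begin{equation}\label{eq:taylor}
g_t(z)=z+tV_0(z)+o(t)\qquad\text{uniformly on }T_r\cup T_{2r}.
\end{equation}
\end{lemma}

\begin{proof}
Trajectories have bounded speed away from the pole. So for a short time, those starting outside $U_{r/2}$ stay outside $U_{r/4}$, and those starting in $U_{3r}$ stay in $U_{4r}$ as long as they exist. This gives the inclusion, and \eqref{eq:taylor} follows from \eqref{eq:loe} and continuity.

Since $|e(z)|\le\mathrm{const}\cdot\im z$ in $U_{4r}$, it remains to see that $\im g_t(z)\to0$ as $z\to z_0$. By \eqref{eq:local}, $\im V_s(z)\le L\im z$ in $U_{4r}$ for a constant $L\ge 0$. Hence $\im g_t\le \exp(Lt)\im g_s$ for $s\le t$. If $z_0$ is real, take $s=0$. Otherwise $z_0\in K_t$, so there are times $s<t$ at which $g_s$ is continuous at $z_0$ and $\im g_s(z_0)$ is arbitrarily small.
\end{proof}

\subsection{Green's functions and Poisson kernels}\label{sec:kernels}

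Divide $\partial\Omega$ into finitely many Dirichlet and Neumann arcs, with $[-5r,5r]$ inside a Dirichlet arc. The \emph{homogeneous boundary conditions} are zero values on the Dirichlet arcs and zero normal derivative on the Neumann arcs, with finitely many exceptional points allowed.

Call a function \emph{outer} if it is bounded and harmonic in $\Omega\setminus\overline{U_{r/2}}$ and satisfies these conditions on the part of $\partial\Omega$ outside $\overline{U_{r/2}}$. An outer function $u$ obeys the maximum principle
\begin{equation}\label{eq:max}
\sup_{\Omega\setminus U_r}|u|=\sup_{T_r}|u|.
\end{equation}
Indeed, after doubling across the Neumann arcs, this is Lindel\"of's maximum principle for bounded harmonic functions, in which finitely many boundary points may be ignored.

Let $G_t(\cdot,w)$ solve $-\Delta G_t(\cdot,w)=\delta_w$ in $\Omega_t$, be bounded away from $w$, have zero boundary values on $K_t$, and satisfy the homogeneous conditions elsewhere. It is symmetric in its two arguments. Put $G=G_0$. The Poisson kernel is the inward normal derivative $P_x(z)=\partial_nG(x,z)$. We write $P=P_0$ and $P'=\partial_xP_x|_{x=0}$. The functions $P$ and $P'$ are outer, and
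\begin{equation}\label{eq:poisson}
P(z)=-\frac1\pi\im\frac1z+\text{regular},\qquad
P'(z)=-\frac1\pi\im\frac1{z^2}+\text{regular}.
\end{equation}
These standard facts follow by reflection. Derivatives of $G(\cdot,z)$ at $0$ are weighted averages of $G(\zeta,z)$ over a small semicircle, so they inherit its boundary conditions in $z$. The difference $G(\zeta,z)-\frac1{2\pi}\log\big|\frac{\zeta-\bar z}{\zeta-z}\big|$ extends to an odd harmonic function of each variable, and differentiating it in $\zeta$ gives \eqref{eq:poisson}. The function $P'$ is needed only in Section \ref{sec:drift}.

\section{Couplings and Hadamard's formula}

\subsection{From the basic equations to a coupling}\label{sec:criterion}

Consider a random Loewner chain with filtration $(\mathcal F_t)$, and a free field in each $\Omega_t$ with mean $M_t$ and covariance $C_t$. Let $A\subset\Omega$ be compact. Let $\sigma$ be a finite stopping time such that $\overline{K_\sigma}$ avoids a neighborhood of $A$ and any further marked points. All processes are stopped at $\sigma$. The basic equations are, for $z,w\in A$,
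\begin{gather}
M_t(z)\text{ is a continuous martingale, bounded uniformly in $z$ and $t$}, \tag{M}\label{eq:M}\\
\langle M(z),M(w)\rangle_t=C_0(z,w)-C_t(z,w). \tag{C}\label{eq:C}
\end{gather}
It is enough that \eqref{eq:M} hold after stopping at each of a sequence of times $\tau_n\uparrow\infty$ not depending on $z$.

\begin{theorem}[{\cite[Theorem 2]{IK}}]\label{thm:coupling}
Under \eqref{eq:M} and \eqref{eq:C}, the chain can be coupled with a field $\Phi$ on $A$ so that, for every stopping time $\sigma'\le\sigma$, the conditional law of $\Phi$ given $\mathcal F_{\sigma'}$ is that of the free field with mean $M_{\sigma'}$ and covariance $C_{\sigma'}$, restricted to $A$.
\end{theorem}

\begin{proof}
Given $\mathcal F_\sigma$, sample $\Phi$ with mean $M_\sigma$ and covariance $C_\sigma$. For a real test function $\varphi$ supported in $A$, put
\[
L_t=\int M_t\,\varphi,\qquad Q_t=\iint \varphi(z)\,C_t(z,w)\,\varphi(w)\ \ge0 .
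\]
Up to $\tau_n$, the expected total variation of $\langle M(z),M(w)\rangle$ is bounded uniformly in $z,w$, by the Kunita--Watanabe inequality. Fubini's theorem therefore shows that $Q$ is continuous and of finite variation, and that $L$ and $L^2+Q$ are continuous local martingales. Thus $\langle L\rangle=Q_0-Q$. By It\^o's formula $\exp(\ii L_t-Q_t/2)$ is a local martingale, and its modulus is at most one. Optional stopping gives
\[
\EX\big[e^{\ii\Phi(\varphi)}\,\big|\,\mathcal F_{\sigma'}\big]
=\EX\big[e^{\ii L_\sigma-Q_\sigma/2}\,\big|\,\mathcal F_{\sigma'}\big]
=e^{\ii L_{\sigma'}-Q_{\sigma'}/2}.
\]
A countable dense family of test functions now identifies the conditional law.
\end{proof}

\subsection{Hadamard's formula from two semicircles}\label{sec:hadamard}

An outer function and an inner function can be close to each other only if they are small.

\begin{lemma}\label{lem:arcs}
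Suppose that $K_t\subset U_{r/2}$, that $\uout$ is outer and that $\uin$ is inner. If $|\uout-\uin|\le\eps$ on $T_r\cup T_{2r}$, then $|\uout|\le5\eps$ in $\Omega\setminus U_r$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_\rho$ for the supremum norm on $T_\rho$. The harmonic measure of $T_{2r}$ in $U_{2r}$ is $\omega(z)=\frac2\pi\arg\frac{2r+z}{2r-z}$. On $T_r$ it is at most $\frac2\pi\arctan\frac43<\frac23$. The maximum principle in $\Omega_t\cap U_{2r}$ gives $|\uin|\le\omega\,\|\uin\|_{2r}$. Together with \eqref{eq:max}, this yields
\[
\|\uout\|_r\le\eps+\tfrac23\|\uin\|_{2r}
\le\eps+\tfrac23\big(\eps+\|\uout\|_{2r}\big)
\le\tfrac53\eps+\tfrac23\|\uout\|_r .
\]
So $\|\uout\|_r\le5\eps$, and \eqref{eq:max} extends the bound to $\Omega\setminus U_r$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3 and Proposition 4]{IK}}]\label{thm:hadamard}
For any Loewner chain as in Section \ref{sec:chains}, any boundary conditions as in Section \ref{sec:kernels}, and any distinct $z,w\in\Omega$,
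\[
\frac{\ud}{\ud t}\,G_t(z,w)\Big|_{t=0}=-2\pi\,P_{X_0}(z)\,P_{X_0}(w).
\]
\end{theorem}

\begin{proof}
Choose $r$ so that $z,w\notin\overline{U_{5r}}$. In $U_{5r}$ write $G(\cdot,w)=\im f$ and $P=\im\psi$. Here $f$ and $\psi$ are real on the real axis, $f$ is holomorphic in the full disc with $f'(0)=P(w)$, and the only singularity of $\psi$ is a simple pole at $0$ with residue $-1/\pi$. Set
\[
c=2\pi P(w),\qquad k=V_0f'+c\,\psi .
\]
The residue of $k$ at $0$ is $2f'(0)-c/\pi=0$, so $\im k$ is regular. Now consider
\[
\uout=G_t(\cdot,w)-\big(G(\cdot,w)-tcP\big),\qquad
\uin=G_t(\cdot,w)-\im\big((f-tk)\circ g_t\big).
\]
The first function is outer, since the singularities at $w$ cancel. The second is inner by Lemma \ref{lem:flow}. By \eqref{eq:taylor}, uniformly on $T_r\cup T_{2r}$,
\[
\uout-\uin=\im\big((f-tk)\circ g_t-f+tc\,\psi\big)
=t\,\im\big(V_0f'-k+c\,\psi\big)+o(t)=o(t).
\]
Lemma \ref{lem:arcs} gives $\uout(z)=o(t)$, which is the assertion.
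\end{proof}

\subsection{The mean and the drift}\label{sec:drift}

For the applications we represent the punctured disc and the annulus as cylinders, through the map $z\mapsto e^{\ii z}$. With $\bS_p=\{0<\im z<p\}$, the four standard chains then have the form $V_t(z)=V(z-X_t)$:
\[
\begin{array}{l|cccc}
 & \text{chordal} & \text{dipolar} & \text{radial} & \text{annulus}\\ \hline
\text{domain} & \bH & \bS_\pi & \bH/2\pi\bZ & \bS_p/2\pi\bZ\\
V(z) & 2/z & \coth(z/2) & \cot(z/2) & H_p(z)
\end{array}
\]
Here $H_p$ is odd, $2\pi$-periodic and real on $\bR$, and $\im H_p=-1$ on $\bR+\ii p$. Its only singularities in $\{|\im z|\le p\}$ are simple poles at $2\pi\bZ$. In every case $V(z)=2/z+O(z)$ at the origin. In the annulus, $p$ is replaced by $p-t$ at time $t$. We use the standard fact that $g_t$ maps $\Omega_t$ conformally onto the domain in the table \cite{Law,Zh1,Zh2}.

A \emph{configuration} $(x,y)$ consists of the point of growth $x\in\bR$ and a list $y$ of finitely many other marked boundary points, together with the modulus in the annulus case. Boundary points at infinity count as fixed marked points. Each arc between marked points carries either a constant Dirichlet value or the zero Neumann condition. Fix $\kappa>0$ and put
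\[
\lambda=\sqrt{\frac{\pi}{2\kappa}},\qquad a=\frac{2\lambda}{\pi},\qquad \alpha=\frac{(4-\kappa)\,a}{4}.
\]
The arcs to the left and to the right of $x$ carry the values $\lambda$ and $-\lambda$, respectively.

Let $m(z;x,y)$ be the bounded harmonic function with these boundary conditions. On a cylinder we also allow the compactified case, where $m$ lives on the universal cover, $m(z+2\pi)-m(z)$ is constant, and $m$ is bounded on each period. The functions $m$ and $G$ depend smoothly on the configuration (Appendix \ref{sec:smooth}). Let $Y_t$ be the image of $y$ under the flow, and define
\begin{equation}\label{eq:field}
M_t(z)=m\big(g_t(z);X_t,Y_t\big)+\alpha\arg g_t'(z),\qquad C_t=G_t ,
\end{equation}
where $\log g_t'=\int_0^tV_s'(g_s)\,\ud s$. The difference $M_t-M_0$ is single valued, so in the compactified case we may fix any bounded measurable branch of $M_0$ on $A$.

Near $x$ we have $m=\im F$ with $F(z)=a\log(z-x)-\ii\lambda+h(z)$, where $h$ is holomorphic and real on $\bR$. The drift will be a multiple of the normal derivative of $m$ at its jump:
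\begin{equation}\label{eq:drift}
D(x,y)=\frac2a\,h'(x)=\frac\pi\lambda\,\lim_{s\downarrow0}\frac{\partial}{\partial s}\,m(x+\ii s;x,y).
\end{equation}

\begin{proposition}\label{prop:drift}
Suppose that $\kappa=4$ or that there are no Neumann arcs. Let
\[
\ud X_t=\sqrt\kappa\,\ud B_t+D(X_t,Y_t)\,\ud t,
\]
with $B$ a standard Brownian motion. Let $A$ and $\sigma$ be as in Section \ref{sec:criterion}, with $\sigma$ smaller than the lifetime of $(X,Y)$. Then the chain is coupled with the fields \eqref{eq:field} in the sense of Theorem \ref{thm:coupling}.
\end{proposition}

\begin{proof}
First start from an arbitrary configuration, translated so that $x=0$, and run the chain with the constant driving function $X\equiv0$. Take $r$ so small that the other marked points lie outside $\overline{U_{5r}}$. We claim that
\begin{equation}\label{eq:frozen}
\partial_tM_t\big|_{t=0}=q,\qquad\text{where } q=-\tfrac\kappa2\,\partial_x^2m-D\,\partial_xm .
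\end{equation}
Moving $x$ to the right raises the boundary values by $2\lambda$ on the segment traversed. Hence $\partial_xm=2\lambda P$ and $\partial_x^2m=2\lambda P'$. So $q$ is outer, and \eqref{eq:poisson} gives
\[
q=\im\Big(\frac{\kappa a}{2z^2}+\frac{aD}{z}\Big)+\text{regular},
\qquad\text{while}\qquad
VF'+\alpha V'=\frac{2a-2\alpha}{z^2}+\frac{2h'(0)}{z}+O(1).
\]
The principal parts agree by the choice of $\alpha$ and $D$. Thus $q=\im(VF'+\alpha V'-k)$ for some $k$ that is holomorphic in $\{|z|<5r\}$ and real on $\bR$. With $m_t=m(\cdot\,;0,Y_t)$, put
\[
\uout=M_t-M_0-tq,\qquad \uin=(m_t-m_0+t\im k)\circ g_t .
\]
Outside $U_{r/2}$, the map $g_t$ sends each boundary arc into the corresponding arc, and $\arg g_t'$ is bounded and vanishes on the boundary. Since $\alpha=0$ when there are Neumann arcs, $\uout$ is outer. The function $m_t-m_0$ is regular, so $\uin$ is inner. On the two semicircles,
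\[
\uout-\uin=\im\big((F-tk)\circ g_t-F+\alpha\log g_t'\big)-tq=o(t).
\]
As $r$ can be taken arbitrarily small, Lemma \ref{lem:arcs} proves \eqref{eq:frozen} at every point.

Now let $X$ be random and apply It\^o's formula to \eqref{eq:field}. The terms coming from the motion of $g_t(z)$, $Y_t$ and $\arg g_t'(z)$ depend only on $g_t(z)$ and the current configuration. They are therefore the same as for a constant driving function, and add up to $q(g_t(z))\,\ud t$. This cancels the drift coming from $X$, and leaves
\[
\ud M_t(z)=2\lambda\sqrt\kappa\;\Pi_t(z)\,\ud B_t=\sqrt{2\pi}\;\Pi_t(z)\,\ud B_t ,
\]
where $\Pi_t(z)=P_{X_t}(g_t(z))$, with the Poisson kernel of the current configuration. Stopping when $\sup_A|M_t|$ reaches $n$ gives \eqref{eq:M}.

Finally, apply Theorem \ref{thm:hadamard} to the chain $(g_{t+s}\circ g_t^{-1})_{s\ge0}$. By conformal invariance, the right derivative of $G_t(z,w)$ is $-2\pi\,\Pi_t(z)\Pi_t(w)$. Both the function and this derivative are continuous in $t$, so integration gives \eqref{eq:C}.
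\end{proof}

\section{Examples in simply connected domains}\label{sec:simply}

In $\bH$, let the Dirichlet values drop by $2\lambda_j$ at further points $x_j$. Then
\[
m=a\arg(z-x)+\sum_j\frac{2\lambda_j}\pi\arg(z-x_j)+\mathrm{const},\qquad
D=\sum_j\frac{\rho_j}{x-x_j},\qquad \rho_j=\frac{2\lambda_j}{\lambda}.
\]
This is SLE${}_\kappa(\rho_1,\dots,\rho_n)$, and it is chordal SLE${}_\kappa$ when there are no further points.

In $\bS_\pi$, take the values $\pm\lambda$ on $\bR$, and either the Neumann condition or the value zero on the upper line. Then $m$ is odd under reflection in the vertical line through $x$. It vanishes on that line, so $D=0$, and both fields are coupled with dipolar SLE${}_4$. For an arbitrary sequence of Dirichlet and Neumann arcs on the upper line, Proposition \ref{prop:drift} gives the coupling of \cite[Proposition 6]{IK}, with the drift expressed by \eqref{eq:drift}.

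\begin{remark}\label{rem:oblique}
Proposition 5 of \cite{IK} concerns an oblique derivative (Riemann--Hilbert) condition on the upper line. Apart from its Dirichlet and Neumann cases, this condition lies outside the hypotheses of \cite[Theorem 3 and Proposition 4]{IK}. Its Green's function is not symmetric, since exchanging the arguments reverses the sign of the tangential term, so it cannot serve directly as a covariance. We make no claim about that example.
\end{remark}

\section{Examples in doubly connected domains}\label{sec:doubly}

\subsection{Radial SLE and a Neumann inner boundary}

Let $n$ be the harmonic function whose values on $\bR$ equal $-\frac12$ on $(0,2\pi)$ and drop by one at each point of $2\pi\bZ$. In the annulus case, impose the Neumann condition on $\bR+\ii p$. The function $n$ is odd under $z\mapsto-\bar z$, so $m=2\lambda\,n(z-x)$ has $D=0$. This gives the couplings with radial SLE${}_\kappa$ and with standard annulus SLE${}_4$; compare \cite[Section 4.1 and Proposition 7]{IK}.

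Further jumps on the outer boundary add terms $2\lambda_j\,n(z-x_j)$ and a constant. Writing $n=\im N$, we obtain
\[
D=\pi\sum_j\rho_j\,N'(x-x_j).
\]
In the annulus, $N'$ is periodic, real on $\bR$ and imaginary on $\bR+\ii p$, with residue $1/\pi$ at $0$. So $\ii N'$ is the Schwarz kernel with mixed boundary conditions, and this is the drift of \cite[Proposition 8]{IK}.

\subsection{A Dirichlet inner boundary}

We consider two means, each with one further jump at a point $\zeta$.
\begin{itemize}
\item[(i)] Here $\zeta=x_1\in(x,x+2\pi)$. The values are $-\lambda$ on $(x,x_1)$, $\lambda$ on $(x_1,x+2\pi)$, and $\mu$ on $\bR+\ii p$.
\item[(ii)] Here $\zeta=x_1+\ii p$. For $s\in\bR$, the values are $2\lambda\,n(s-x)$ at $s$ and $2\lambda\,n(s-x_1)$ at $s+\ii p$.
\end{itemize}
In both cases $F'$ is periodic and real on the two boundary lines, with simple poles of residue $a$ at $x$ and $-a$ at $\zeta$. By the maximum principle,
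\[
F'(z)=\frac a2\big(H_p(z-x)-H_p(z-\zeta)\big)+c
\]
for a constant $c$. The vertical derivative of $m$ is $\re F'$, and $\re H_p$ has mean zero on horizontal lines by symmetry. Hence $p\re c$ is the average of $m(s+\ii p)-m(s)$ over a period. This average is $\mu+\lambda(x_1-x-\pi)/\pi$ in case (i) and $\lambda(x_1-x)/\pi$ in case (ii). Formula \eqref{eq:drift} gives, respectively,
\[
D=-H_p(x-x_1)+\frac1p\Big(\frac{\pi\mu}\lambda+x_1-x-\pi\Big),
\qquad
D=-\re H_p(x-x_1-\ii p)+\frac{x_1-x}{p}.
\]
At $\kappa=4$ these are the drifts of \cite[Propositions 9 and 10]{IK}, in whose notation $H_p(z)=-2\pi\ii\,S_1^p(e^{\ii z})$. The first was proposed in \cite{HBB}.

Multiplying all boundary values by $\sqrt{4/\kappa}$ leaves $D$ unchanged. In the coordinate of the round annulus, the last term of $M_t$ reads $\alpha(\arg g_t'(z)-\arg g_t(z)+\arg z)$. Subtracting the deterministic function $\alpha\arg z$ from the field therefore gives the extension to all $\kappa$ in \cite[Proposition 11]{IK}.

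\appendix

\section{Smooth dependence on the configuration}\label{sec:smooth}

Section \ref{sec:drift} uses that $m(z;x,y)$ and $G(z,w;y)$ are jointly smooth for distinct interior points $z,w$. Smoothness in the marked points is a standing assumption in \cite[Section 2.1]{IK}, and it plays no part in Theorems \ref{thm:coupling} and \ref{thm:hadamard}. Here is the standard verification.

Pass to the unit disc or a round annulus. Let $\theta$ denote the parameters, $(x,y)$ for $m$ and $(w,y)$ for $G$, and let it vary near some $\theta_0$. Using cutoffs, choose a function $s_\theta$ that has the prescribed boundary conditions and monodromy, and is jointly smooth in $(z,\theta)$ away from its singularities. For $G$, take a cutoff of $-\frac1{2\pi}\log|z-w|$. For $m$, take it near each marked point to be a constant plus a multiple of the argument, in a coordinate that straightens the boundary, and do likewise near the puncture in the radial case.

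Away from the singularities, $\Delta s_\theta$ coincides with a single valued function $j_\theta$ that is smooth in $(z,\theta)$ up to the boundary. In the space of $H^1$ functions vanishing on the Dirichlet arcs, solve
\[
\int\nabla e_\theta\cdot\nabla\phi=\int j_\theta\,\phi\qquad\text{for all $\phi$ in this space}.
\]
The solution is bounded because $j_\theta$ is. By uniqueness of bounded solutions, $s_\theta+e_\theta$ is $m$ or $G$.

Pull this equation back by a smooth family of diffeomorphisms that carry the marked domain of $\theta_0$ to that of $\theta$. We obtain a smooth family of coercive forms and right-hand sides on a fixed Hilbert space. Inversion of operators is smooth, so the pullback of $e_\theta$ is a smooth $H^1$-valued function of $\theta$. By the mean value property, the value of $s_\theta+e_\theta$ at $z$ is its integral against a smooth radial bump centered at $z$. It is therefore smooth in $(z,\theta)$.

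\end{document}
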